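# Bulk Spin Gaps from Open Clusters in a Frustrated Heisenberg Model for CaV₄O₉

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show how to recover the spin gap of a two dimensional magnet from open clusters with a proved error. A response function of one cluster of width $L$ gives the bulk gap to within $O(e^{-L^\alpha})$ for every $\alpha<1$. For the cluster gap itself I derive finite size laws with error $O(L^{-5})$ for a commensurate band minimum and $O(L^{-7/2})$ for an incommensurate one. The proofs rest on stated spectral conditions and use no small parameter. I verify the conditions for weakly coupled CaV₄O₉ plaquettes at every $0\le J_2<J_1$.

---

The spin gap of CaV₄O₉ [1] is usually described by a Heisenberg antiferromagnet on the 1/5-depleted square lattice, with nearest-neighbor exchange $J_1=1$ and next-nearest exchange $J_2\approx1/2$. Its ground state is believed to be adiabatically connected to a product of plaquette singlets [2]. Series expansions give a gap of $0.57(3)$ [3]. White's density matrix renormalization group (DMRG) study gave $0.515(15)$ [4]. He computed gaps of open clusters and extrapolated them with the assumed form

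$$\Delta(L_x,L_y)^2=\Delta^2+\frac{\pi^2v^2}{(L_x-a)^2}+\frac{\pi^2v^2}{(L_y-a)^2}.\tag{1}$$

The fits were good at small $J_2$ but not at $J_2=1/2$. He attributed this to the incommensurate band minimum found in Ref. [3].

In chains, $a$ has been studied as a boundary scattering length, using effective theories and numerics [5]. For a single particle, the leading $L^{-2}$ term goes back to Widom [6], and boundary layer corrections on polygons are known in homogenization theory [7]. For interacting systems, Lüscher derived exponentially small corrections in periodic boxes [8], and Yarotsky constructed isolated quasiparticle bands at weak coupling [9]. Recent work certifies upper bounds on bulk gaps, but also shows that they are uncomputable from below in general [10], so some hypothesis is unavoidable. I know of no proof of Eq. (1), or of a substitute, for an interacting two dimensional system.

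I present here an estimator that converges faster than any power law extrapolation. I then prove that Eq. (1) holds through order $L^{-3}$ in the commensurate case, correct its next term, and find its replacement in the incommensurate case. The method is an exact reduction to a local one-particle matrix. It does not require the whole triplet band to be isolated from the continuum. At the physical coupling the results are conditional, and I give no new numerical value of the gap there.

Write $H(\lambda)=H_0+\lambda V$, where $H_0$ contains the bonds within plaquettes and $V$ those between them. Ref. [4] has $\lambda=1$. For $0\le J_2<1$, $H_0$ has a unique ground state $|0\rangle$, a product of singlets.

The plaquettes $p=(x,y)$ form a lattice $\Gamma$ generated by $(2,1)$ and $(-1,2)$. The complete plaquettes in an $L_x\times L_y$ rectangle form the set $\Lambda=\Gamma\cap\big((0,L_x)\times(0,L_y)\big)$, where $\Gamma$ may be shifted by any integer vector. Let $L$ be the shorter side, with the aspect ratio bounded. Let $d_e(p)$ be the distance to edge $e$, and $d=\min_e d_e\ge1$. The model is invariant under $\pi/2$ rotations. Each row of $\Gamma$ is one orbit of the translation $(5,0)$, and $(2,1)$ maps each row to the next, so all edges are equivalent. The cluster gap $\Delta(\Lambda)$ is the lowest energy with $S_z=1$ minus the ground state energy $E_0$.

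All conditions below refer to all large rectangles, with constants independent of $\Lambda$. The first is the adiabatic picture of Ref. [2].

**(A)** For $0\le s\le\lambda$, $H(s)$ has a unique ground state and a gap of at least $\gamma>0$.

I use the spectral flow [11], defined by $U(0)=1$ and

$$\frac{dU}{ds}=iD(s)U,\qquad D(s)=\int W(t)\,e^{itH(s)}Ve^{-itH(s)}dt,$$

where $W$ is a fixed real, odd, almost exponentially decaying function. The flow transports any part of the spectrum separated from the rest by $\gamma$. In particular the ground state is $\Omega=U|0\rangle$, with $U=U(\lambda)$. The unitary $U$ is real and shares the symmetries of $H$.

The Lieb–Robinson estimates of Ref. [11] give the following. Conjugate an operator at $p$ a fixed number of times by $U^{\pm1}$, and once by $e^{itH}$. The result is within $Ce^{c|t|}e^{-R^\alpha}$ of an operator supported within distance $R$ of $p$. It changes by at most this amount if $\Lambda$ is altered beyond that distance. Here and below $\alpha$ is any number in $(0,1)$, and constants may depend on it. Thus the ground states have an infinite volume limit. The bulk gap $\Delta$ is the bottom of the $S_z=1$ excitation spectrum of that limit.

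The operator $O_p=\frac{\sqrt3}{4}(S_1^+-S_2^++S_3^+-S_4^+)$ creates the lowest triplet of plaquette $p$. Take either the bare operators $B_p=O_p$ or the dressed ones $B_p=UO_pU^\dagger$. Define a map from $\ell^2(\Lambda)$ to the $S_z=1$ sector by $\mathcal Bu=\sum_pu(p)B_p\Omega$.

Call a family of matrices *local* if two bounds hold:

- the $(p,p')$ entry is $O(e^{-|p-p'|^\alpha})$;
- it changes by $O(e^{-R^\alpha})$ when $\Lambda$ is altered farther than $R$ from $p$.

The matrix $C(t)=\mathcal B^\dagger e^{-it(H-E_0)}\mathcal B$ is local, with constant $Ce^{c|t|}$. Indeed, its entries are expectations in $|0\rangle$ of products of two operators of the kind just described. At large separation these factorize, and each factor vanishes by $S_z$ conservation. In particular $\mathcal B$ is bounded.

The second condition says that the $B_p$ detect the lowest excitations.

**(B)** For some $\mu,\gamma'>0$, $\;H-E_0+\mu\mathcal B\mathcal B^\dagger\ge\Delta+\gamma'$ in the sector $S_z=1$.

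This permits edge states below $\Delta$. If there are none, it follows from a nonzero quasiparticle weight. Suppose $\|\mathcal B^\dagger\psi\|^2\ge z_0\|\psi\|^2$ for states with energy below $\Delta+\gamma_0$. Splitting a general state at that energy gives $\|\mathcal B^\dagger\psi\|^2\ge\frac12z_0\|\psi_<\|^2-\|\mathcal B\|^2\|\psi_>\|^2$, so any small enough $\mu$ works.

Let $G(z)=\mathcal B^\dagger(H-E_0-z)^{-1}\mathcal B$ be the dynamical susceptibility. The central object is the Birman–Schwinger matrix

$$F_\Lambda(z)=\mu-\mu^2\mathcal B^\dagger\,(H-E_0+\mu\mathcal B\mathcal B^\dagger-z)^{-1}\mathcal B=\big[\mu^{-1}+G(z)\big]^{-1}.\tag{2}$$

It is analytic off $[\Delta+\gamma',\infty)$, and real symmetric for real $z<\Delta+\gamma'$. I need three properties for such $z$.

First, let $X$ be the positive operator inverted in Eq. (2). Then $H-E_0-z=X-\mu\mathcal B\mathcal B^\dagger$ is positive exactly when $\mu\mathcal B^\dagger X^{-1}\mathcal B<1$, that is, when $F_\Lambda(z)>0$. So $\Delta(\Lambda)$ is the zero of the lowest eigenvalue of $F_\Lambda(z)$.

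Second, for a unit vector $u$ the Schwarz inequality gives

$$-\langle u,\partial_zF u\rangle=\mu^2\|X^{-1}\mathcal Bu\|^2\ge\big(1-\langle u,Fu\rangle/\mu\big)^2/\|\mathcal B\|^2.\tag{3}$$

Hence the lowest eigenvalue decreases with $z$, at a rate bounded below wherever it is less than $\mu/2$.

Third, $F_\Lambda(z)$ and its $z$ derivatives are local, uniformly for $0\le z\le\Delta+\gamma'/2$. For large $\operatorname{Im}z$, the matrix $G(z)=i\int_0^\infty e^{izt}C(t)dt$ is local. It is also small in the Schur norm with the submultiplicative weight $e^{|p-p'|^\alpha}$. The series $F=\mu\sum_n(-\mu G)^n$ then converges in that norm. It is local too, because a path contributing to $G^n$ either stays within $R/2$ of $p$ or pays a factor $e^{-(R/2)^\alpha}$.

Now consider an entry of $F$, or the difference of entries for two clusters. By (B) it is analytic and uniformly bounded at distance more than $\gamma'/4$ from the cut. If it is at most $\delta$ on a fixed disc at large $\operatorname{Im}z$, the two-constants theorem bounds it by $C\delta^\theta$ on compact subsets, with $\theta>0$. Lowering $\alpha$ absorbs $\theta$, and Cauchy's formula handles derivatives. This proves locality, even at energies where $G$ has poles.

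Locality gives limits $F_\Gamma$ for the plane and $F_\Pi$ for a half-plane $\Pi$. Let $f(k,z)$ be the Fourier transform of $F_\Gamma(z)$. It is real, even and smooth in $k$. Condition (B) passes to the infinite system on vectors obtained from $\Omega$ by local operators, and these form a core. Since $C(t)$ converges, Eq. (2) also holds there, for large $\operatorname{Im}z$ and hence by analyticity. Therefore $\min_kf(k,z)$ vanishes at $z=\Delta$ and obeys the slope bound (3).

**Theorem 1.** *Assume (A) and (B). Let $p_0$ be a plaquette nearest the center of $\Lambda$, and put*

$$f_\Lambda(k,z)=\sum_{p\in\Lambda}F_\Lambda(z)_{p_0p}\cos k\cdot(p-p_0).$$

*Let $\hat\Delta$ be the first $z\ge0$ at which $\min_kf_\Lambda(k,z)=0$. Then $|\hat\Delta-\Delta|=O(e^{-L^\alpha})$ for every $\alpha<1$.*

*Proof.* By locality, $f_\Lambda-f=O(e^{-L^\alpha})$ uniformly in $k$ and $0\le z\le\Delta+\gamma'/2$. By Eq. (3), $\min_kf$ is positive for $z<\Delta$ and negative for $z>\Delta$, with modulus at least $\min(\mu/2,c|z-\Delta|)$. ∎

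Each $z$ requires one positive definite linear system, $X\xi=B_{p_0}\Omega$. With bare operators this is a correction vector calculation [12] with a penalty term. Fourier transforming an inverse Green's function of a cluster resembles self-energy periodization [13]. Theorem 1 needs no information about the position or curvature of the band minimum.

I now turn to $\Delta(\Lambda)$ itself. Call the zeros $K$ of $f(\cdot,\Delta)$ valleys. Near each, Eq. (3) gives $f(k,z)=Z(k,z)[\varepsilon(k)-z]$, with $Z>0$ and a smooth dispersion $\varepsilon$. Below, $Z$ means $Z(K,\Delta)$. Two further conditions are needed.

**(C)** There is one valley, or there are four related by rotations, with the numbers $5K_x$ distinct modulo $2\pi$. At each, $\varepsilon(K+k)=\Delta+k\cdot M_Kk+O(k^3)$ with $M_K>0$.

**(D)** The boundary has no bound state or threshold resonance: $\Delta(\Lambda)>\Delta$, and $\|d^{-2}G(\Delta)d^{-2}\|$ is bounded.

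Let $T(u)=\langle u,F_\Gamma(\Delta)u\rangle$, with $u$ extended by zero outside $\Lambda$. Then

$$\langle u,F_\Lambda(\Delta)u\rangle\ge c\,T(u)\ge c'\|u/d\|^2.\tag{4}$$

For the second inequality, Fourier transform along an edge. The Brillouin zone is $[0,2\pi/5)\times[0,2\pi)$. By (C), for each $k_x$ there is a $\kappa$ with $f(k,\Delta)\ge c|e^{ik_y}-e^{i\kappa}|^2$. The discrete Hardy inequality in $y$ then applies, and one sums over the four edges. For the first inequality, (D) and Eq. (2) give $F_\Lambda(\Delta)\ge cd^{-4}$, while locality gives $T\le F_\Lambda(\Delta)+Cd^{-4}$.

The length $a$ comes from the half-plane $\Pi=\{y\ge1\}$. For each valley there is a solution

$$F_\Pi(\Delta)\,e^{iK\cdot p}\,[\,y+b+\chi(y)\,]=0,\tag{5}$$

with $b$ constant and $\chi$ decaying rapidly, meaning faster than any power.

To construct it, note that $F_\Pi(\Delta)$ acts on functions $e^{iK\cdot p}g(y)$ as a half-line matrix $A$. This is a rapidly decaying perturbation of convolution with symbol $\sigma(\kappa)=f(K+(0,\kappa),\Delta)$. By (C), $\sigma=|1-e^{i\kappa}|^2\tilde\sigma$ with $\tilde\sigma$ smooth and positive. Hence $Ay$ decays rapidly. By Eq. (4), the form of $A$ is comparable to $\sum_y|g(y)-g(y-1)|^2$, with $g(0)=0$. The Lax–Milgram lemma gives a solution of $Aw=-Ay$ with square summable increments.

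Extend $w$ by zero. Its convolution with $\sigma$ decays rapidly in both directions. Dividing by $\tilde\sigma$ shows that its second differences decay rapidly. So do its increments, being square summable. Thus $w=b+\chi$. Each step depends continuously on $A$.

Define $a=-2\operatorname{Re}b$. The top edge for $K$ is the inverted bottom edge for $-K$, and $F$ is real. Opposite edges therefore have conjugate $b$ and equal $a$.

**Theorem 2.** *Assume (A)–(D), with one valley. Put $k_x=\pi/(L_x-a)$ and $k_y=\pi/(L_y-a)$. Then*

$$\Delta(\Lambda)=\Delta+m(k_x^2+k_y^2)+c_1(k_x^4+k_y^4)+c_2k_x^2k_y^2+O(L^{-5}),\tag{6}$$

*where $m,c_1,c_2$ are the corresponding Taylor coefficients of $\varepsilon$ at $K$.*

Squaring shows that Eq. (1) holds with $v^2=2m\Delta$ and error $O(L^{-4})$. It is correct at order $L^{-4}$ only if $c_1=c_2/2=-m^2/2\Delta$.

**Theorem 3.** *Assume (A)–(D), with four valleys. Let $\nu(X,Y;M)$ be the lowest Dirichlet eigenvalue of $-\nabla\cdot M\nabla$ on an $X\times Y$ rectangle. Let $a_K^x$ and $a_K^y$ be the lengths $a$ for the vertical and horizontal edges. Then*

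$$\Delta(\Lambda)=\Delta+\min_K\nu(L_x-a_K^x,\,L_y-a_K^y;\,M_K)+O(L^{-7/2}).\tag{7}$$

For squares this has the form $\Delta+C_2L^{-2}+C_3L^{-3}+O(L^{-7/2})$, with constant coefficients. The oscillation anticipated in Ref. [4] is thus absent at both leading orders.

Both proofs use the following criterion. Let $\varphi_K$ and $\nu_K$ be the lowest Dirichlet eigenfunction and eigenvalue of $-\nabla\cdot M_K\nabla$ on the $L_x\times L_y$ rectangle, with $\|\varphi_K\|_{\ell^2}$ of order one.

**Lemma.** *Let $E=\Delta+\min_K\nu_K+o(L^{-2})$, and let $\psi_K=e^{iK\cdot p}\varphi_K+o(1)$ in $\ell^2(\Lambda)$. Suppose that, with $\delta\to0$,*

*(i) the lowest eigenvalue of the matrix $\langle\psi_{K'},F_\Lambda(E)\psi_K\rangle$ is $O(\delta)$;*

*(ii) $|\langle w,F_\Lambda(E)\psi_K\rangle|^2\le C\delta\,T(w)$ for every $w$ orthogonal to all the $\psi_K$.*

*Then $\Delta(\Lambda)=E+O(\delta)$.*

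*Proof.* I claim that $\langle w,F_\Lambda(E)w\rangle\ge cT(w)$ for such $w$ and large $L$. Otherwise there is a sequence with $T(w)=L^{-2}$ and $L^2\langle w,F_\Lambda(E)w\rangle\le o(1)$. By Eq. (4), $\|w/d\|=O(L^{-1})$ and $\|w\|=O(1)$.

Split $w$ smoothly in momentum space into one piece per valley and a remainder, which has norm $O(L^{-1})$. Remove the phases and rescale lengths by $L$. By (C), the pieces are bounded in $H^1(\mathbb R^2)$, and they decay rapidly outside the rectangle. Along a subsequence they converge in $L^2$ to functions $\zeta_K\in H_0^1$, orthogonal to the rescaled $\varphi_K$. The boundary contributes only $O(\|w/d\|^2)$ to $\langle w,\partial_zF_\Lambda w\rangle$, so this quantity tends to $-Z\sum\|\zeta_K\|^2$.

If all $\zeta_K$ vanish, Eq. (4) gives a contradiction. Otherwise use positivity of $F=F_\Lambda(\Delta)$ in the form
$$\langle w,Fw\rangle\ge2\operatorname{Re}\langle u,Fw\rangle-\langle u,Fu\rangle.$$
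Take $u$ with a smooth, compactly supported envelope in each valley, pass to the limit, and optimize. This gives
$$\liminf L^2\langle w,Fw\rangle\ge Z\sum_K\langle\nabla\zeta_K,M_K\nabla\zeta_K\rangle .$$
The lowest Dirichlet eigenvalues are simple, so the right side strictly exceeds $Z\lim L^2(E-\Delta)\sum\|\zeta_K\|^2$. This is again a contradiction, and the claim follows.

The $\psi_K$ are asymptotically orthogonal. Write any vector as a combination of them plus $w$, and complete the square using (ii). With (i), this shows that the lowest eigenvalue of $F_\Lambda(E)$ is $O(\delta)$. Equation (3) finishes the proof. ∎

*Proof of Theorem 2.* The valley is invariant under rotations, so $e^{iK\cdot p}$ can be taken real. Remove it by a change of signs, setting $K=0$. Then $b$ is real, $b$ and $\chi$ are common to all edges, $\varepsilon$ is even, and $M$ is isotropic. Put
$$E=\tfrac12[\varepsilon(k_x,k_y)+\varepsilon(k_x,-k_y)],$$
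which equals the polynomial in Eq. (6) up to $O(L^{-6})$. Take

$$\varphi=L^{-1}\sin k_x(x+b)\,\sin k_y(y+b),\qquad\psi=\varphi+\sum_e\chi(d_e)\,\eta_e .$$

Here $\eta_e=O(L^{-2})$ is the inward normal derivative of $\varphi$ on its nodal line $d_e=-b$, as a function of the tangential coordinate. Decompose

$$F_\Lambda(E)\psi=F_\Gamma(E)\varphi+\sum_er_e+r_c,\qquad r_e=F_{\Pi_e}(E)(\varphi+\chi\eta_e)-F_\Gamma(E)\varphi,$$

where $\Pi_e$ is the half-plane bounded by edge $e$.

In the bulk term, the two values $f(k_x,\pm k_y,E)$ are $O(L^{-4})$, and their sum is $O(L^{-6})$. Hence
$$F_\Gamma(E)\varphi=O(L^{-5})\cos k_x(x+b)\cos k_y(y+b)+O(L^{-7}),$$
with a constant coefficient. Its norm with weight $d$ is $O(L^{-3})$. The product of cosines is orthogonal to $\varphi$ on the shifted rectangle. Its overlap with $\psi$ is therefore a Riemann sum error, and the bulk term contributes $O(L^{-5})$ to $\langle\psi,F_\Lambda(E)\psi\rangle$.

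For the bottom edge, all kernels in $r_e$ are local and decay rapidly in $y$. Expanding about the point $(x,y)$,
$$\varphi+\chi\eta=[\eta(x)+\eta'(x)(x'-x)]\,[y'+b+\chi(y')]+O(L^{-4}),$$
up to polynomial factors in $x'-x$ and $y'$. Replacing $E$ by $\Delta$ also costs $O(L^{-4})$. The $\eta(x)$ term drops out, by Eq. (5) and because $F_\Gamma(\Delta)$ annihilates linear functions. Thus
$$r_e=\eta'(x)\rho(y)+O(L^{-4}),$$
with $\rho$ and the remainder decaying rapidly in $y$. It follows that $\|d\,r_e\|=O(L^{-5/2})$. Along each row, $\sum_x\eta\eta'$ is a Riemann sum of a total derivative and is $O(L^{-5})$. Hence $\langle\psi,r_e\rangle=O(L^{-5})$.

Away from the corners, $\Lambda$ locally agrees with a half-plane or with $\Gamma$. The kernels in $r_c$ therefore decay rapidly with the distance to the nearest corner. There $\varphi$ and $\eta_e$ are $O(L^{-3})$. So $\|d\,r_c\|=O(L^{-3})$ and $\langle\psi,r_c\rangle=O(L^{-6})$.

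Since $|\langle w,r\rangle|\le\|w/d\|\,\|d\,r\|$, Eq. (4) gives (i) and (ii) with $\delta=L^{-5}$. ∎

*Proof of Theorem 3.* Fix $K$, and move each side of the rectangle outward by $\operatorname{Re}b_e$. Let $\varphi$ and $\nu$ be the normalized lowest Dirichlet eigenfunction and its eigenvalue there, and put $E_K=\Delta+\nu$.

The function $\varphi$ may be singular at the corners. However, $H^2$ regularity on convex domains [14] gives $\|\nabla^j\varphi\|=O(L^{-j})$ for $j\le2$. Extend $\varphi$ to the plane with these bounds. Convolve it with a smooth radial bump of unit radius to get a real function $\Phi$. The trace inequality on lines parallel to the edges, and interior elliptic estimates, give in $\ell^2(\Lambda)$

$$\|\Phi/d^2\|+\|\nabla\Phi/d\|=O(L^{-3/2}),\qquad\|d^{\,j-2}\nabla^j\Phi\|=O(L^{-2})\quad(j\ge2).\tag{8}$$

These bounds also hold for suprema over unit discs. With $\beta=(\operatorname{Im}b_{\rm left},\operatorname{Im}b_{\rm bottom})$ and $\partial_e$ the inward normal derivative, take

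$$\psi_K=e^{iK\cdot p}\Big[\Phi+i\beta\cdot\nabla\Phi+\sum_e\chi_e(d_e)\,\partial_e\Phi\Big].$$

Call $g$ a layer term if $\|d^ng\|=O(L^{-2})$ for every $n$. Local averages of second or higher derivatives of $\Phi$, multiplied by a rapidly decaying function of $d$, are layer terms.

Since $\varphi$ vanishes on each edge, the bracket near edge $e$ equals $\partial_e\Phi\,[d_e+b_e+\chi_e]$, with $\partial_e\Phi$ frozen at one point, plus such second derivative terms. Near a corner, $\nabla\Phi$ is itself such a term. Equation (5) therefore shows that $F_\Lambda(E_K)\psi_K$ differs from $F_\Gamma(E_K)e^{iK\cdot p}(\Phi+i\beta\cdot\nabla\Phi)$ by a layer term.

In the bulk,
$$f(K+k,E_K)=Z(k\cdot M_Kk-\nu)+P_3(k)+\nu P_1(k)+O(k^4+\nu^2),$$
where $P_j$ is a real homogeneous polynomial of degree $j$. Substitute $k=-i\nabla$. The first term annihilates $\Phi$ except within a bounded distance of the boundary. The odd terms are imaginary. Taylor's theorem and Eq. (8) give

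$$r_K\equiv F_\Lambda(E_K)\psi_K=e^{iK\cdot p}(ig+\tilde g),\qquad\|d\,g\|+\|d^2\nabla g\|+\|d^2\tilde g\|=O(L^{-2}).$$

Here $g$ is a real combination of $\nabla^3\Phi$ and $\nu\nabla\Phi$. The term $\tilde g$ collects fourth and higher derivatives, $\nu\nabla^2\Phi$, $\nu^2\Phi$, smaller terms, and layer terms. By Eq. (8),
$$\langle\psi_{K'},r_K\rangle=i\sum_pe^{i(K-K')\cdot p}\,\Phi_{K'}\,g+O(L^{-7/2}).$$
For $K'=K$ the left side is real and the first term on the right is imaginary, so the left side is $O(L^{-7/2})$. For $K'\ne K$, one summation by parts and Eq. (8) give the same bound.

Finally, set $E=\min_KE_K$ and $\delta_K=E_K-E=O(L^{-2})$. Then
$$F_\Lambda(E)\psi_K=r_K+\delta_K(Z\psi_K+s_K),\qquad\|s_K\|=O(L^{-1}).$$
Also $\langle\psi_{K'},\psi_K\rangle=O(L^{-1})$ for $K'\ne K$. Up to $O(L^{-7/2})$, the matrix in (i) thus has diagonal entries $\delta_K[Z\|\psi_K\|^2+o(1)]$. By Hermiticity its other entries are $O(L^{-1})\min(\delta_K,\delta_{K'})$. It is diagonally dominant and one $\delta_K$ is zero, so (i) holds with $\delta=L^{-7/2}$. Condition (ii) follows from $\|d\,r_K\|=O(L^{-2})$ and $\|w\|\le CL\,T(w)^{1/2}$. ∎

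I now verify the conditions for weakly coupled plaquettes. Write $k_1=k\cdot(2,1)$ and $k_2=k\cdot(-1,2)$.

**Theorem 4.** *For each $0\le J_2<1$ and all sufficiently small $\lambda>0$, conditions (A)–(D) hold with dressed operators, and (B) also holds with bare ones.*

*For $J_2\ne1/2$ there is one valley, and as $\lambda\to0$,*

$$a\to-\Big(1-\frac1{\sqrt5}\Big),\qquad\frac m\lambda\to\frac56|1-2J_2|,\qquad\frac{c_1}m\to-\frac{17}{60},\qquad\frac{c_2}m\to-\frac45.\tag{9}$$

*In particular, no choice of constants makes Eq. (1) correct at order $L^{-4}$.*

*For $J_2=1/2$ there are four valleys, tending to $(k_1,k_2)=(\pm Q,\pm Q)$ with $\cos Q=-115/192$, and $M_K/\lambda^2\to\frac13\sin^2Q$ times the identity.*

*Proof.* Theorem 1 of Ref. [9] applies to small finite-range perturbations of decoupled gapped sites, uniformly in the volume. It states that the ground state is unique, and that each excitation energy is within $C\lambda\epsilon$ of an excitation energy $\epsilon$ of $H_0$. Any $\Lambda$ is covered by adding uncoupled plaquettes. This gives (A).

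At $\lambda=0$ the sector $S_z=1$ has $|\Lambda|$ states at energy 1, and the rest lie at or above $2-J_2$. By continuity in $\lambda$, these $|\Lambda|$ states form an isolated band of width $O(\lambda)$. The dressed $\mathcal B$ is an isometry onto it, and $\Delta\le1+O(\lambda)$. So (B) holds with $\mu=1$. The bare and dressed $B_p$ differ by $O(\lambda)$. By locality the two maps $\mathcal B$ differ by $o(1)$ in norm, so (B) holds for both.

In the dressed case $G(z)=(h-z)^{-1}$, where $h_{pp'}=\langle\Omega,B_p^\dagger[H,B_{p'}]\Omega\rangle$ is local uniformly in $\lambda$. The symbol of $h_\Gamma$ is $\varepsilon$. Moreover,

$$h=1+\lambda h_1+\lambda^2h_2+O(\lambda^{5/2}),\tag{10}$$

with the remainder local and $h_1,h_2$ given by ordinary degenerate perturbation theory. To see this, restrict $\Lambda$ to a box of radius $R=\lambda^{-1/50}$ about $p$. This changes $h_{pp'}$ by less than any power of $\lambda$. In the box, the formula for $D(s)$ bounds the third $\lambda$ derivative of $h$ by $CR^8$. The entries of the remainder are therefore $O(\lambda^{2.8})$, and interpolating with the locality bounds gives Eq. (10). Since $\int W=0$, the flow has no first order matrix elements within the band, which identifies $h_2$.

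The term $h_1$ is nearest-neighbor hopping with amplitude $\tau_0=(1-2J_2)/6$. If $\tau_0\ne0$, the dispersion $\varepsilon=1+2\lambda\tau_0(\cos k_1+\cos k_2)+O(\lambda^2)$ has one nondegenerate minimum, proving (C). The boundary correction to $h$ is $O(\lambda^2)$ and decays rapidly in $d$. The Hardy inequality then gives $h-\Delta\ge(c\lambda-C\lambda^2)d^{-2}$, proving (D).

As $\lambda\to0$, Eq. (5) becomes
$$4g(y)=g(y+1)+g(y-1)+g(y+2)+g(y-2),\qquad g(0)=g(-1)=0.$$
Its solution is $g=y+b(1-\omega^y)$, with $\omega=-(3-\sqrt5)/2$ and $b=(5-\sqrt5)/10$. Expanding $\varepsilon$ gives the rest of Eq. (9). There $c_1$ and $c_2$ are of order $\lambda$, whereas Eq. (1) requires order $\lambda^2$.

At $J_2=1/2$, $h_1$ vanishes, and I need $h_2$ including its boundary terms. The relevant plaquette states are the triplet $t$ at energy 1, two triplets $u_1,u_2$ at $3/2$, and the quintet $q$ at 3. Put $\mathbf N=\mathbf S_1-\mathbf S_2+\mathbf S_3-\mathbf S_4$, $\mathbf D_1=\mathbf S_1-\mathbf S_3$ and $\mathbf D_2=\mathbf S_2-\mathbf S_4$. In Cartesian components,

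$$N^j|0\rangle=\sqrt{\tfrac83}\,|t_j\rangle,\qquad D_n^j|0\rangle=\tfrac1{\sqrt3}|u_{n,j}\rangle,\qquad D_n^j|t_k\rangle=(-1)^{n+1}\tfrac{i}{\sqrt2}\,\epsilon_{jkl}|u_{n,l}\rangle .$$

The quintet part of $\mathbf N|t\rangle$ has total squared norm $10/3$.

Two adjacent plaquettes are coupled by $V=\mathbf S_1\cdot\mathbf S_1'+\frac12(\mathbf S_2\cdot\mathbf S_1'+\mathbf S_1\cdot\mathbf S_2')$, with labels related by the $\pi$ rotation that exchanges them. The components of $V|t\,0\rangle$, all of total spin 1, are as follows.

| States | Amplitudes | Energy denominator |
|---|---|---|
| $tt$ | $1/(4\sqrt3)$ | $1$ |
| $u_1t,\ u_2t$ | $(1,-1)/(4\sqrt6)$ | $3/2$ |
| $tu_1,\ tu_2$ | $(3,1)/(8\sqrt6)$ | $3/2$ |
| $0u_1,\ 0u_2$ | $(1,1)/\sqrt{288}$ | $1/2$ |
| $qu_1,\ qu_2$ | $(1,1)\sqrt{5/1152}$ | $7/2$ |
| $u_1u_1,\ u_2u_1,\ u_1u_2$ | $(2,-1,1)/(8\sqrt3)$ | $2$ |

These lower the energy of $|t\,0\rangle$ by $113/1344$. The same bond lowers the vacuum by $\frac{1/24}{5/2}+\frac{1/32}{3}=13/480$. Each attached bond therefore contributes $-383/6720$ to the diagonal of $h_2$.

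Exchanging the plaquettes sends a two-triplet state $|AB\rangle$ to $-|BA\rangle$. The nearest-neighbor hopping is thus $\tau_1=\frac1{48}+\frac1{72}+\frac1{192}=\frac{23}{576}$.

A hop across two bonds passes through $u_1+u_2$ on the middle plaquette, with denominators $1/2$ and $5/2$ for the two orderings. A $\pi/2$ rotation makes this state orthogonal to itself, and a $\pi$ rotation reverses its sign. Only straight hops survive, with $\tau_2=\frac2{288}(2+\frac25)=\frac1{60}$. The resulting bulk coefficients agree with Table I of Ref. [3].

Up to a constant, the symbol of $h_2$ is $4\tau_2\sum_n(\cos k_n-\cos Q)^2$, with $\cos Q=-\tau_1/4\tau_2=-115/192$. Its four nondegenerate minima persist for small $\lambda$ and give the stated $M_K$. The numbers $5K_x=2k_1-k_2$ tend to $\pm Q$ and $\pm3Q$. These are distinct modulo $2\pi$ because $\cos Q\notin\{0,\pm\frac12,\pm1\}$. This proves (C).

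Since the rectangle is convex, every straight hop between points of $\Lambda$ has its midpoint in $\Lambda$. So $h_2$ on $\Lambda$ is the restriction of the bulk $h_2$ plus a *repulsive* potential, equal to $383/6720$ per missing neighbor. The Hardy inequality and Eq. (10) give $h-\Delta\ge(c\lambda^2-C\lambda^{5/2})d^{-2}$, proving (D). ∎

I have replaced an assumed extrapolation by error estimates that are proved under stated conditions. To reach accuracy $\epsilon$, Eq. (1) generally needs a width of order $\epsilon^{-1/4}$, whereas Theorem 1 needs $(\ln1/\epsilon)^{1+o(1)}$. The difference matters because the cost of DMRG grows exponentially with the width. Conditions (A)–(D) remain unproved at $\lambda=1$, and the constants here are not explicit, so the widths of Ref. [4] need not be in the asymptotic regime. Applying Theorem 1 at $J_2=1/2$ would test the accepted value of the gap without any assumption about where the band minimum lies.

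**References**

[1] S. Taniguchi et al., J. Phys. Soc. Jpn. **64**, 2758 (1995).

[2] K. Ueda, H. Kontani, M. Sigrist and P. A. Lee, Phys. Rev. Lett. **76**, 1932 (1996).

[3] M. P. Gelfand, Zheng Weihong, R. R. P. Singh, J. Oitmaa and C. J. Hamer, cond-mat/9603025.

[4] S. R. White, cond-mat/9604129.

[5] J. Lou, S. Qin, T.-K. Ng, Z. Su and I. Affleck, Phys. Rev. B **62**, 3786 (2000); H. Ueda and K. Kusakabe, arXiv:1104.3633.

[6] H. Widom, Trans. Amer. Math. Soc. **106**, 391 (1963).

[7] S. Moskow and M. Vogelius, Proc. Roy. Soc. Edinburgh A **127**, 1263 (1997); C. Prange, arXiv:1111.2517.

[8] M. Lüscher, Commun. Math. Phys. **104**, 177 (1986).

[9] D. A. Yarotsky, math-ph/0411042.

[10] X. Xu, M. Schötz, J. Wang, V. Magron, I. Klep, O. Fawzi and M.-O. Renou, arXiv:2606.03836.

[11] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, arXiv:1102.0842, Proposition 2.4 and Secs. 4–5; B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

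[12] T. D. Kühner and S. R. White, Phys. Rev. B **60**, 335 (1999).

[13] G. Kotliar, S. Y. Savrasov, G. Pálsson and G. Biroli, Phys. Rev. Lett. **87**, 186401 (2001).

[14] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Chap. 3.
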